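\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\DC}{D\&C}
\newcommand{\bk}{\bar\kappa}
\newcommand{\E}{\mathcal E}
\allowdisplaybreaks

\title{\bf Together or Separately:\\ The Equilibrium Set of Divide-and-Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che, Huang, and Lim (2026) classify the pure equilibria of a game in which a bystander infers from an attack on another victim whether she is next. We extend their classification to all equilibria and find the exact range of payoffs on which the extension is valid. Let $p_1$ and $p_2$ be the attacker's chances of defeating one victim and two, and let $\kappa$ be the level of danger at which the bystander is willing to fight. Under increasing hazard rates, there is a unique equilibrium outcome in each of their two outer regions and exactly three in the middle region, provided that $\kappa\le\max\{p_1,1-p_2\}$. For every larger $\kappa$ this fails, even with independent log-concave benefits: division can be the only pure equilibrium while almost certain resistance is a mixed one. We also solve the uniform case for all payoffs, and show that without a hazard-rate condition the number of equilibria is unbounded.
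\end{abstract}

\begin{flushleft}
\textit{We must all hang together, or assuredly we shall all hang separately.}\\
--- attributed to Benjamin Franklin
\end{flushleft}

\section{Introduction}

An aggressor seldom knows whether its victim will fight alone. In July 1914, Germany could not be sure that Britain would enter a continental war, and neither could France \citep{ZK}. Support that is likely without being certain still affects who dares to attack. It therefore affects what an attack reveals, and so whether giving the support is worthwhile.

\citet{CHL}, henceforth CHL, capture this circle in a game with one attacker and two potential victims. The attacker privately knows the value of each target. Once the first victim is attacked, the second must judge how likely she is to be next. She helps if this probability exceeds a threshold $\kappa$, and the first victim fights only if she expects help. CHL's main theorem compares $\kappa$ with two posteriors: $\phi$, formed when the attacker expects surrender, and $\psi$, formed when the attacker expects a united defense. When $\phi\le\psi$, there are three regions. The only pure equilibrium is collective resistance if $\kappa<\phi$ and divide-and-conquer if $\kappa>\psi$. In between, both are equilibria.

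That theorem concerns pure strategies. CHL also show, under an association condition, that mixing adds nothing in the first region, and that a mixed equilibrium exists in the middle region. Two questions remain. Is that mixed equilibrium unique? And when divide-and-conquer is the only pure equilibrium, is it the only equilibrium? The second question matters most for the victims, since it asks whether any self-enforcing resistance is open to them.

One would expect both answers to be yes, because stronger resistance should screen out attackers with narrow aims and make an attack more alarming. This paper shows exactly when that conclusion is justified. Let $p_1$ and $p_2$ be the probabilities that the attacker defeats one victim and two, and define
\[
\bk:=\max\{p_1,\,1-p_2\}.
\]
Under an increasing-hazard-rate condition, both answers are yes whenever $\kappa\le\bk$. The three regions then contain one, three, and one equilibrium outcomes (Theorem~\ref{thm:main}). The bound cannot be raised for any pair $(p_1,p_2)$. For each $\kappa>\bk$, some log-concave prior makes divide-and-conquer the only pure equilibrium and yet supports joint resistance with probability arbitrarily close to one (Theorem~\ref{thm:sharp}).

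The screening intuition misses one effect. Once the first victim fights for sure, additional resistance comes from the bystander. Her entry is especially costly to an attacker who was counting on conquering her afterward without a fight. It can therefore deter ambitious attackers faster than limited ones, and so make an attack less alarming. The main step of our analysis proves that this effect can dominate only at posteriors above $\bk$.

We then examine the role of the prior. Under uniform benefits there are at most three equilibrium outcomes for all payoffs, but a fourth region appears, with division and two mixed equilibria. Without the hazard-rate condition there can be arbitrarily many equilibria, for all payoffs and costs, within CHL's own benchmark of ordered independent draws.

The closest work is CHL, from whom we take the model and the description of mixed play by a path of victim responses. Their Online Appendix OA.5 also shows, for independent draws with an increasing hazard rate, that at most one equilibrium has \emph{both} victims randomizing. We reuse that argument. It does not apply when only the bystander randomizes, and that is where our threshold arises. Related models of inference and deterrence include \citet{GH} on appeasement and \citet{BBW} on attribution. On the technical side, our comparison of types along the attack boundary draws on the link between increasing hazard rates and Schur-concave survival functions in reliability theory \citep{BM,BS}.

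Section~\ref{sec:model} states the model. Section~\ref{sec:base} classifies the equilibria and shows that the threshold is sharp. Section~\ref{sec:priors} treats uniform and unrestricted priors, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Players, payoffs, and timeline}

The game is the baseline game of CHL. An attacker $A$ faces victims $V_1$ and $V_2$. Only $A$ knows her benefits $(b_1,b_2)$ from conquering them. The prior $\mu$ is supported on $B=\{0\le b_2\le b_1\le1\}$ and has a density $f$ that is continuous and positive on the interior. Each victim attacked costs $A$ an amount $c\in(0,1)$. Conquest costs a victim $\ell$, and fighting costs her $d>0$. The attacker beats a lone fighter with probability $p_1$ and a pair with probability $p_2$, where $0<p_2<p_1<1$.

\begin{assumption}[Only joint resistance pays]\label{ass:pay}
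$p_2\ell+d<\ell<p_1\ell+d$.
\end{assumption}

\begin{enumerate}[label=\textit{Stage \arabic*.},leftmargin=*]
\item $A$ either attacks $V_1$ or ends the game, in which case all payoffs are zero.
\item $V_1$ surrenders or fights. If she fights, $V_2$ joins or stays out. A joint fight ends the game and gives $A$ the payoff $p_2(b_1+b_2)-2c$. Surrender gives $A$ the payoff $b_1-c$, and a lone fight gives her $p_1b_1-c$.
\item If there was no joint fight, $A$ may attack $V_2$, who surrenders or fights alone. This adds $b_2-c$ or $p_1b_2-c$, respectively, to $A$'s payoff.
\end{enumerate}

We maintain Assumption~\ref{ass:pay} throughout and write
\[
\delta=d/\ell,\qquad \sigma=p_1-p_2,\qquad \kappa=p_2+\delta\in(0,1).
\]
We say that benefits are \emph{ordered independent draws} from $F$ if $b_1$ and $b_2$ are the larger and the smaller of two independent draws from $F$.

\subsection{Beliefs and equilibrium}

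As in CHL, an equilibrium is a perfect Bayesian equilibrium in which an unexpected move by a victim does not change beliefs about $A$ \citep[cf.][]{FT}. All players may randomize. We count equilibria by their \emph{outcomes}, that is, by the induced distribution of types and terminal histories.

At Stage 3, $V_2$ surrenders, so $A$ attacks her when $b_2>c$ and not when $b_2<c$. Ties have probability zero. At Stage 2, joining costs $V_2$ the amount $\kappa\ell$, and staying out costs her $\ell$ times the posterior probability of $b_2\ge c$. She thus compares this posterior with $\kappa$.

\subsection{Pure-strategy benchmark}

Define
\[
\phi=\Pr(b_2\ge c\mid b_1\ge c),\qquad
\psi=\Pr\big(b_2\ge c\mid p_2(b_1+b_2)\ge2c\big),
\]
with $\psi=1$ if the conditioning event is null. Theorem 1 of CHL identifies two kinds of pure equilibrium. In \emph{divide-and-conquer} (\DC), $V_1$ surrenders because $V_2$ would stay out. This equilibrium exists exactly when $\phi\le\kappa$. In \emph{collective resistance}, $V_1$ fights and $V_2$ joins. It exists exactly when $\psi\ge\kappa$.

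\section{Baseline Analysis}\label{sec:base}

\subsection{Characterization of equilibria}

Suppose $V_1$ fights with probability $\alpha$ and $V_2$ joins a fight with probability $\beta$. Fighting costs $V_1$ the amount $\ell(p_1+\delta-\sigma\beta)$, so she is indifferent at
\[
\beta_0=\frac{p_1+\delta-1}{\sigma}\in(0,1).
\]
Given that $V_1$ responds optimally, play is determined by the probability $q=\alpha\beta$ of joint resistance. If $q=0$, she surrenders. If $0<q\le\beta_0$, then $(\alpha,\beta)=(q/\beta_0,\beta_0)$. If $q\ge\beta_0$, then $(\alpha,\beta)=(1,q)$. We call $[0,\beta_0]$ the \emph{first segment} and $[\beta_0,1]$ the \emph{second segment}. The probability that an attack wins the first target is
\[
w(q)=\begin{cases}1-q\delta/\beta_0,&q\le\beta_0,\\ p_1-\sigma q,&q\ge\beta_0,\end{cases}
\]
and the payoff from attacking is
\begin{equation}\label{eq:U}
w(q)b_1+qp_2b_2+(1-q)(b_2-c)_+-(1+q)c.
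\end{equation}
Hence $A$ attacks when $b_1\ge h_q(b_2)$, where
\begin{equation}\label{eq:h}
h_q(y)=\frac{(1+q)c-qp_2y-(1-q)(y-c)_+}{w(q)}.
\end{equation}
Let $H(q)$ be the mass of attacking types with $b_2\ge c$, and $L(q)$ the mass of attacking types with $b_2<c$ (Figure~\ref{fig:pool}). The bystander's posterior is
\[
\pi(q)=\frac{H(q)}{H(q)+L(q)},
\]
with $\pi(q)=1$ if both masses vanish. In particular, $\pi(0)=\phi$ and $\pi(1)=\psi$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=5.2,font=\small]
\fill[gray!18] (.654,0)--(1,0)--(1,.2)--(.546,.2)--cycle;
\fill[gray!45] (.546,.2)--(1,.2)--(1,1)--(.364,.364)--cycle;
\draw[->] (0,0)--(1.08,0) node[right]{$b_1$};
\draw[->] (0,0)--(0,1.05) node[above]{$b_2$};
\draw (0,0)--(1,1)--(1,0);
\draw[very thick] (.654,0)--(.546,.2)--(.364,.364);
\draw[dashed] (0,.2) node[left]{$c$}--(1,.2);
\draw[dotted] (0,.364) node[left]{$z$}--(.364,.364);
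\node at (.78,.45){$H(q)$};
\node at (.81,.1){$L(q)$};
\node at (.52,.09){$h_q$};
\end{tikzpicture}
\caption{The attack pool. Its boundary has a kink at $b_2=c$ and meets the diagonal at height $z$. It moves to the right as $q$ rises.}
\label{fig:pool}
\end{figure}

The first result places no further restriction on the prior. It is essentially contained in the construction in Online Appendix OA.4 of CHL, and we record it in the form we need.

\begin{proposition}[Equilibria under any prior]\label{prop:any}
The function $\pi$ is continuous. Equilibrium outcomes correspond one-to-one to the points of the nonempty set
\[
\E=\{0\text{ if }\phi\le\kappa\}\ \cup\ \{q\in(0,1):\pi(q)=\kappa\}\ \cup\ \{1\text{ if }\psi\ge\kappa\}.
\]
A larger $q\in\E$ gives strictly fewer attacks, strictly lower ex ante losses for both victims, and a strictly lower ex ante payoff for the attacker.
\end{proposition}

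We call the interior points of $\E$ \emph{mixed equilibria}. To count them we need to know the shape of $\pi$. Extend $f$ to the unit square by $f(x,y)=f(y,x)$. Then $f/2$ is the density of an exchangeable pair $(X_1,X_2)$ whose ordered values are the benefits.

\begin{assumption}[Increasing hazard rates]\label{ass:haz}
The extended density is continuous on $[0,1]^2$ and positive on $(0,1)^2$. Moreover:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the hazard rate of $X_1$ at $x$, given $X_2=y$, is nondecreasing in $x$ and nonincreasing in $y$;
\item the hazard rate of $X_1$ at $x$, given $X_2\ge y$, is nondecreasing in $x$.
\end{enumerate}
\end{assumption}

For ordered independent draws, (i) and (ii) say only that $F$ has an increasing hazard rate, as every distribution with a log-concave density does \citep{BB}. They also hold when the extended density is affiliated and log-concave, since affiliation orders the conditional hazard rates \citep{MW} and integration preserves log-concavity \citep{Pre}. The correlated example in Online Appendix OA.6 of CHL qualifies too, being affiliated and linear in each argument.

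\begin{lemma}[When resistance makes an attack more alarming]\label{lem:key}
Suppose Assumption~\ref{ass:haz} holds.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\psi>1-p_2$.
\item Let $q\in(0,1]$ and $\pi(q)<1$. If $q\le\beta_0$ or $\pi(q)\le\bk$, then $\pi$ has a strictly positive left derivative at $q$.
\end{enumerate}
\end{lemma}

Thus $\pi$ can fall only on the second segment, and only while it lies above $\bk$. This is enough to classify the equilibria.

\begin{theorem}[All equilibria]\label{thm:main}
Suppose Assumption~\ref{ass:haz} holds and $\min\{\kappa,\psi\}\le\bk$. Then the complete list of equilibrium outcomes is as follows:
\[
\begin{array}{ll}
\kappa<\phi: & \text{collective resistance only;}\\[3pt]
\phi<\kappa<\psi: & \text{\DC, collective resistance, and exactly one mixed equilibrium;}\\[3pt]
\psi<\kappa: & \text{\DC\ only.}
\end{array}
\]
If $\kappa=\phi$ or $\kappa=\psi$, the outcomes are \DC\ and collective resistance.
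\end{theorem}

The condition $\kappa\le\bk$ involves neither the prior nor the cost of attack, and it has a simple form in terms of primitives.

\begin{corollary}[Conditions on payoffs]\label{cor:prim}
Under Assumption~\ref{ass:haz}, the classification holds at every cost $c$ if
\[
d\le(p_1-p_2)\ell\qquad\text{or}\qquad d\le(1-2p_2)\ell .
\]
In the second case, collective resistance is an equilibrium at every cost.
\end{corollary}

The first inequality says that fighting costs no more than an ally is worth. Both inequalities hold in CHL's leading example, where $p_1=.8$, $p_2=.2$, and $\delta=.4$. Whenever either holds, the mixed equilibrium on which CHL base one of their selection benchmarks is unique, so no rule for choosing among roots is needed.

\subsection{Interpretation and multiplicity}

To see where $\bk$ comes from, consider how fast the boundary in Figure~\ref{fig:pool} moves as $q$ rises. On the first segment it moves fastest at low values of $b_2$. Limited attackers then leave the pool at a higher rate than ambitious ones, and $\pi$ rises.

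On the second segment, the speed at height $y$ is proportional to a constant plus
\begin{equation}\label{eq:T}
T(y)=p_1(c-y)_++(1-p_1)(y-c)_+ .
\end{equation}
The speed is now V-shaped, with its minimum at $y=c$. For $\pi$ to fall, the ambitious types must reach farther up their arm of the V than the limited types reach up theirs. The arms have slopes $1-p_1$ and $p_1$, and increasing hazard rates make the pool at least as dense on the ambitious arm. A fall therefore requires odds $H/L$ above $p_1/(1-p_1)$. The other term of $\bk$ reflects the lengths of the arms. At $q=1$ they span the heights $[c,c/p_2]$ and $[0,c]$, whose lengths have ratio $(1-p_2)/p_2$. The delicate part of the proof shows that this ratio still bounds the odds at any point where $\pi$ falls, although the ambitious arm is shorter when $q<1$.

Neither term can be improved. In the next theorem, a \emph{log-concave prior} consists of ordered independent draws from a density that is log-concave, continuous, and positive on $[0,1]$. Such a prior satisfies Assumption~\ref{ass:haz}.

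\begin{theorem}[The threshold is sharp]\label{thm:sharp}
Suppose $\kappa>\bk$, and fix any $c<p_2/2$.
\begin{enumerate}[label=(\roman*)]
\item For every $\psi_0\in(\bk,\kappa)$ and $\varepsilon>0$, there is a log-concave prior with $|\psi-\psi_0|<\varepsilon$ under which \DC\ is the only pure equilibrium, but there are at least two mixed equilibria, one of them with $q>1-\varepsilon$.
\item If $p_1+p_2\ge1$, there is a log-concave prior with $\phi<\kappa<\psi$ and at least three mixed equilibria. If $p_1+p_2<1$, the same is true whenever $\kappa$ is close enough to one.
\end{enumerate}
\end{theorem}

Together, the two theorems show that \emph{the classification holds for all costs and all priors satisfying Assumption~\ref{ass:haz} if and only if $\kappa\le\max\{p_1,1-p_2\}$}. Part (i) shows that the alternative condition $\psi\le\bk$ is sharp as well.

Part (i) also changes how the third region should be read. A promise of certain help is not credible there, because it would drive so many ambitious attackers away that the bystander would rather stay out. A small chance of abstention draws those attackers back and makes helping worthwhile. By Proposition~\ref{prop:any}, both victims strictly prefer the resulting equilibrium to division.

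\section{Other Classes of Priors}\label{sec:priors}

\subsection{Uniform benefits}

For the uniform prior on $B$, the restriction on $\kappa$ can be removed at the price of one more region. Let $\bar\pi=\max_q\pi(q)$.

\begin{proposition}[Uniform benefits]\label{prop:unif}
Under the uniform prior there are at most three equilibrium outcomes, for all payoffs and costs. They are as follows:
\[
\begin{array}{ll}
\kappa<\phi: & \text{collective resistance only;}\\[3pt]
\phi<\kappa<\psi: & \text{\DC, collective resistance, and exactly one mixed equilibrium;}\\[3pt]
\psi<\kappa<\bar\pi: & \text{\DC\ and exactly two mixed equilibria;}\\[3pt]
\bar\pi<\kappa: & \text{\DC\ only.}
\end{array}
\]
The case $\psi<\kappa<\bar\pi$ occurs for some parameter values.
\end{proposition}

Our example of the new case has extreme parameters. It serves to show that the pure classification can miss equilibria even under the simplest prior.

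\subsection{Draws without increasing hazard rates}

Ordered independent draws from any distribution satisfy CHL's positive-selection and association conditions. The next result shows that these conditions place no bound on the number of equilibria, whatever the payoffs.

\begin{proposition}[Arbitrarily many equilibria]\label{prop:many}
Fix any payoffs satisfying Assumption~\ref{ass:pay}, any $c\in(0,1)$, and any integer $n\ge1$. There is a distribution $F$, with a continuous positive density on $[0,1]$, whose ordered independent draws give $\phi<\kappa<\psi$ and at least $n$ mixed equilibria. If $c<p_2/(2-p_2)$, there is also such a distribution that gives $\psi<\kappa$ and at least $n$ mixed equilibria.
\end{proposition}

The cost restriction in the second statement is necessary, since otherwise $\psi=1$ under every prior. The construction uses a sequence of ever rarer clusters of high values. As resistance rises, the limited and ambitious attackers in each cluster leave in turn, and the posterior swings between nearly zero and nearly one.

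\section{Conclusion}\label{sec:concl}

Under increasing hazard rates, the posteriors $\phi$ and $\psi$ determine the number and kind of all equilibria, provided that the bystander's threshold is at most $\max\{p_1,1-p_2\}$. Above that level they do not, and uncertain help can be credible where certain help is not. Two questions about this higher range remain open. We have not found the exact threshold for uniqueness of the mixed equilibrium in the middle region when $p_1+p_2<1$. Nor have we determined how many equilibria a non-uniform log-concave prior can produce.

\appendix

\section{Proofs for the Baseline Analysis}

We first collect some properties of the boundary. A dot denotes a derivative in $q$, taken within a segment. From \eqref{eq:h},
\begin{equation}\label{eq:speed}
\dot h_q(y)=\frac{\max\{c,y\}-p_2y-\dot w(q)h_q(y)}{w(q)},
\end{equation}
which is positive wherever $h_q(y)\ge0$. For $q>0$, the function $h_q$ is strictly decreasing in $y$ and meets the diagonal at
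\[
z=z(q)=\frac{2c}{w(q)+1-q(1-p_2)}\in\big(c,h_q(c)\big).
\]
We have $L(q)>0$, or equivalently $\pi(q)<1$, exactly when $h_q(c)<1$.

On the first segment, $\dot h_q(y)$ is decreasing in $y$. Indeed, its slope is $-p_2/w^2$ for $y<c$ and $(1-p_2-\delta/\beta_0)/w^2$ for $y>c$, and
\[
\delta-\beta_0(1-p_2)=(1-p_1)(1-\kappa)/\sigma>0 .
\]

On the second segment, put
\[
s=\frac{2c}{p_2},\qquad r=\frac{1-q}{w(q)},\qquad a=\sigma s+(1-p_1)c,\qquad \tau(y)=a+T(y),
\]
with $T$ as in \eqref{eq:T}. Substituting $w=p_2+\sigma(1-q)$ in \eqref{eq:h} gives
\begin{equation}\label{eq:second}
h_q(y)=s-y-r\tau(y),\qquad \dot h_q(y)=\frac{p_2}{w^2}\,\tau(y),\qquad r\tau(z)=s-2z .
\end{equation}
The variable $r$ is strictly decreasing in $q$ and equals zero at $q=1$.

\begin{proof}[Proof of Proposition~\ref{prop:any}]
The masses $H$ and $L$ are continuous because the boundaries are null sets. On the closed set where $h_q(c)\le1$, the pool has positive mass. On the closed set where $h_q(c)\ge1$, we have $\pi=1$. Hence $\pi$ is continuous.

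In any equilibrium, $V_1$'s optimality puts play at some $q$, and the attack set is $\{b_1\ge h_q(b_2)\}$ up to a null set. Suppose this set has positive mass. Then $V_2$'s posterior after a fight is $\pi(q)$, by Bayes' rule or, if $\alpha=0$, by the restriction on beliefs. For $q=0$ we need $\beta\le\beta_0<1$, which can be optimal exactly when $\pi(0)\le\kappa$. For $0<q<1$ we have $0<\beta<1$, which is optimal exactly when $\pi(q)=\kappa$. For $q=1$, joining is optimal exactly when $\pi(1)\ge\kappa$.

If instead the attack set is null, so is the smaller attack set at $q=1$. Then $\psi=1$, and the outcome is that of $q=1$. This outcome is supported by beliefs concentrated on $b_2>c$. So the outcomes are those indexed by $\E$. If neither endpoint is in $\E$, then $\pi(0)>\kappa>\pi(1)$, and there is an interior root.

Now let $q<q'$ be points of $\E$. Since $\pi(q)\le\kappa<1$, we have $h_q(c)<1$. By \eqref{eq:speed}, both $H$ and $H+L$ are strictly smaller at $q'$ than at $q$. In particular, the two outcomes differ. The equilibrium losses of $V_1$ and $V_2$ are
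\[
\ell\,(H+L)\big[1-\sigma(q-\beta_0)_+\big]\qquad\text{and}\qquad \ell\min\{H,\kappa(H+L)\},
\]
and both are strictly smaller at $q'$. Finally, \eqref{eq:U} is strictly decreasing in $q$ for every type, so the attacker is strictly worse off.
\end{proof}

For the extended density, define
\[
S(x,y)=\int_x^1f(t,y)\,dt,\qquad \bar S(x,y)=\int_y^1S(x,t)\,dt,\qquad \lambda(x,y)=\frac{f(x,y)}{S(x,y)},
\]
with $S=0$ for $x\ge1$. The function $\bar S$ is symmetric, and $\bar S(z,z)=2\mu(b_2\ge z)$. Assumption~\ref{ass:haz}(i) concerns $\lambda$. By symmetry, Assumption~\ref{ass:haz}(ii) says that $S(x,y)/\bar S(x,y)$ is nondecreasing in $y$.

\begin{lemma}[Comparison with an exponential prior]\label{lem:exp}
Suppose Assumption~\ref{ass:haz} holds. Fix $z\in(0,1)$ and let $\lambda_z=\lambda(z,z)$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item On $\{0<y\le z\le x\}$, the function $e^{\lambda_z(x+y)}S(x,y)$ is nonincreasing in $x$ and nondecreasing in $y$.
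\item $2\lambda_z\,\mu(b_2\ge z)\ge S(z,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y\le z\le x<1$. Then $-\partial_x\log S(x,y)=\lambda(x,y)\ge\lambda_z$, which gives the monotonicity in $x$. For $t\ge x$ we have $\lambda(y,t)\le\lambda_z$. By symmetry,
\[
S(x,y)=\int_x^1\lambda(y,t)S(y,t)\,dt\le\lambda_z\bar S(x,y).
\]
Setting $x=y=z$ gives (ii). Since $\partial_y\bar S=-S$, the same inequality shows that $e^{\lambda_zy}\bar S(x,y)$ is nondecreasing in $y$. Multiplying by the nondecreasing ratio $S/\bar S$ completes (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $q>0$ with $\pi(q)<1$, so that $c<z<h_q(c)<1$. Let
\[
m(y)=S(h_q(y),y),\qquad N=\mu(b_2\ge z)>0,\qquad R=H(q)/L(q).
\]
Then $L=\int_0^cm$ and $H=\int_c^zm+N$, so
\begin{equation}\label{eq:balance}
R\int_0^cm-\int_c^zm=N .
\end{equation}

\medskip\noindent\emph{Step 1: the derivative.}
We differentiate $L=\int_0^cS(h_q(y),y)\,dy$ and $H=\int_c^1S(\max\{h_q(y),y\},y)\,dy$ from the left. The integrands are uniformly Lipschitz in $q$, and differentiable except at finitely many $y$. Dominated convergence gives
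\[
-\dot L=\int_0^c m\,\lambda\,\dot h,\qquad -\dot H=\int_c^z m\,\lambda\,\dot h .
\]
Here $\lambda$ is evaluated at $(h_q(y),y)$, and heights with $h_q(y)\ge1$ contribute nothing. By Assumption~\ref{ass:haz}(i), $\lambda(h_q(y),y)$ is nonincreasing in $y$. With $\lambda^*=\lambda(h_q(c),c)>0$, it follows that
\begin{equation}\label{eq:deriv}
L\dot R=\dot H-R\dot L\ \ge\ \lambda^*\Big[R\int_0^cm\,\dot h-\int_c^zm\,\dot h\Big].
\end{equation}
On the first segment, $\dot h$ is decreasing in $y$. By \eqref{eq:balance}, the bracket is then at least $\dot h_q(c)N>0$. This proves (ii) for $q\le\beta_0$, by the argument of CHL.

\medskip\noindent\emph{Step 2: bounds on the second segment.}
Now let $q>\beta_0$, and put $\theta=\lambda_zr\ge0$ and $\bar t=T(z)$. By Lemma~\ref{lem:exp}(i), $m(y)e^{\lambda_z(y+h_q(y))}$ is nondecreasing on $(0,z]$. Since $y+h_q(y)=s-ra-rT(y)$, this gives
\begin{equation}\label{eq:bounds}
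m(y)\le m(c)e^{\theta T(y)}\ \text{ on }(0,c],\qquad m(y)\ge m(c)e^{\theta T(y)}\ \text{ on }[c,z].
\end{equation}
At $q=1$ we have $\theta=0$ and $z=s/2$. Then $L\le c\,m(c)$ and $H>(s/2-c)m(c)$, so $R>(1-p_2)/p_2$. This proves (i), which is trivial when $\psi=1$.

By \eqref{eq:second}, the bracket in \eqref{eq:deriv} is a positive multiple of $I=R\int_0^cm\tau-\int_c^zm\tau$. Writing $\tau=\tau(z)-(\bar t-T)$ and using \eqref{eq:balance},
\begin{equation}\label{eq:I}
I=\tau(z)N+\int_c^zm\,(\bar t-T)-R\int_0^cm\,(\bar t-T).
\end{equation}
It remains to show that $I>0$ when $\pi(q)\le\bk$.

\medskip\noindent\emph{Step 3: the case $p_1+p_2\ge1$.}
Here $\bk=p_1$, so $R/p_1\le1/(1-p_1)$. We use \eqref{eq:bounds}, discard the heights below $c$ at which $T>\bar t$, and substitute $t=T(y)$ on each side of $c$:
\[
R\int_0^cm\,(\bar t-T)\le\frac{R\,m(c)}{p_1}\int_0^{\bar t}(\bar t-t)e^{\theta t}dt
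\le\frac{m(c)}{1-p_1}\int_0^{\bar t}(\bar t-t)e^{\theta t}dt\le\int_c^zm\,(\bar t-T).
\]
Hence $I\ge\tau(z)N>0$.

\medskip\noindent\emph{Step 4: the case $p_1+p_2<1$.}
Here $\bk=1-p_2$. Let $\zeta=s/2-c=c(1-p_2)/p_2$. Then
\begin{equation}\label{eq:two}
Rc\le\zeta\qquad\text{and}\qquad p_1c\le(1-p_1)\zeta .
\end{equation}
Part (i) rules out $q=1$, so $\theta>0$. Multiplying \eqref{eq:I} by $\theta$ and using \eqref{eq:balance} again,
\begin{equation}\label{eq:thetaI}
\theta I=N+\theta\tau(z)N+\int_c^zm\,[1+\theta(\bar t-T)]-R\int_0^cm\,[1+\theta(\bar t-T)].
\end{equation}
Define
\[
k(t)=\begin{cases}[1+\theta(\bar t-t)]\,e^{\theta t},&0\le t\le\bar t,\\ e^{\theta\bar t},&t\ge\bar t.\end{cases}
\]
The function $k$ is positive, and it is nondecreasing because $k'(t)=\theta^2(\bar t-t)e^{\theta t}$ for $t<\bar t$. Also, $[1+\theta(\bar t-t)]_+e^{\theta t}\le k(t)$ for all $t\ge0$, since $1+u\le e^u$. By \eqref{eq:bounds}, the first integral in \eqref{eq:thetaI} is at least $m(c)\int_c^zk(T)$, and the second is at most $m(c)\int_0^ck(T)$.

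The term $\theta\tau(z)N$ makes up for the heights between $z$ and $s/2$. Indeed, \eqref{eq:second}, Lemma~\ref{lem:exp}(ii), and \eqref{eq:bounds} give
\[
\theta\tau(z)N=2\lambda_zN\,(s/2-z)\ge m(z)(s/2-z)\ge m(c)\int_z^{s/2}k(T).
\]
Therefore
\[
\theta I\ge N+m(c)\Big[\int_c^{s/2}k(T)-R\int_0^ck(T)\Big].
\]
The first term in the bracket is $\zeta$ times the average of $k$ over $[0,(1-p_1)\zeta]$. The second is $Rc$ times the average of $k$ over $[0,p_1c]$. Since $k$ is positive and nondecreasing, \eqref{eq:two} makes the bracket nonnegative. Hence $I>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:prim}]
We claim that, for every level $v\le\bk$,
\begin{equation}\label{eq:sc}
q<q'\ \text{ and }\ \pi(q)\ge v\quad\Longrightarrow\quad\pi(q')>v .
\end{equation}
Otherwise $\pi$ attains its minimum over $[q,q']$ at a point of $(q,q']$, with a value of at most $v$. The left derivative there cannot be positive, which contradicts Lemma~\ref{lem:key}(ii).

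Suppose $\kappa\le\bk$, and apply \eqref{eq:sc} with $v=\kappa$. If $\phi\ge\kappa$, then $\pi>\kappa$ on $(0,1]$. If $\psi\le\kappa$, then $\pi<\kappa$ on $[0,1)$. If $\phi<\kappa<\psi$, there is an interior root, and it is unique. Proposition~\ref{prop:any} now gives each case of the theorem. Suppose instead that $\psi\le\bk<\kappa$. Then \eqref{eq:sc} with $v=\bk$ and $q'=1$ gives $\pi\le\bk<\kappa$ everywhere, so $\E=\{0\}$.

The two inequalities in the corollary are $\kappa\le p_1$ and $\kappa\le1-p_2$. Under the second, Lemma~\ref{lem:key}(i) gives $\psi>\kappa$.
\end{proof}

The remaining proofs use a fact shown by CHL: for ordered independent draws,
\begin{equation}\label{eq:sel}
\pi(q)\ge\phi\quad\text{for all }q .
\end{equation}
To see it, let $\bar F=1-F$. Among types with $b_1\ge c$ and $b_2=y$, the fraction that attack is $\bar F(\max\{h_q(y),y\})/\bar F(\max\{c,y\})$. This is at most $\bar F(h_q(c))/\bar F(c)$ for $y<c$, and at least that number for $y\ge c$.

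\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $c<p_2/2$, we have $s<1$. Let $\zeta=s/2-c$. For $\eta\in(0,c)$ and $\gamma>0$, put $y_0=c-\eta$, and consider draws with density proportional to $e^{-\gamma x}$ on $[y_0,s-y_0]$. This density is the $L^1$ limit, as $\nu\to\infty$, of the normalized densities
\[
\exp\big(-\gamma x-\nu\operatorname{dist}(x,[y_0,s-y_0])\big),\qquad x\in[0,1],
\]
which are log-concave, continuous, and positive. Any finite list of strict inequalities for values of $\pi$ therefore carries over to a log-concave prior, and it suffices to work with the limit.

We index the second segment by $r\ge0$. By \eqref{eq:second}, up to a common positive factor that does not depend on $r$,
\begin{align}
L&=\gamma\int_{y_0}^c\big(e^{\gamma r\tau(y)}-e^{-\gamma(y-y_0)}\big)dy,\label{eq:Lexp}\\
H&=\gamma\int_c^z\big(e^{\gamma r\tau(y)}-e^{-\gamma(y-y_0)}\big)dy+\tfrac12\big(e^{\gamma r\tau(z)/2}-e^{-\gamma(\zeta+\eta)}\big)^2 .\label{eq:Hexp}
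\end{align}

\medskip\noindent\emph{Part (i).}
Choose $\eta$ so that $\zeta/(\zeta+\eta)=\psi_0$. Then $\psi_0>1-p_2$ gives $\eta<c$, and $\psi_0>p_1$ gives $p_1\eta<(1-p_1)\zeta$. Fix $\theta\ge0$, set $r=\theta/\gamma$, and let $\gamma\to\infty$. Then $q\to1$, $z\to s/2$, and
\[
\frac HL\ \longrightarrow\ \frac{\int_0^\zeta e^{\theta(1-p_1)u}\,du}{\int_0^\eta e^{\theta p_1u}\,du}.
\]
At $\theta=0$ the limit is $\zeta/\eta$, so $\psi\to\psi_0$. As $\theta\to\infty$ the limit tends to infinity. Choose $\theta$ large and then $\gamma$ large. We obtain $\psi<\kappa$, $|\psi-\psi_0|<\varepsilon$, and $\pi(q^*)>\kappa$ for some $q^*\in(1-\varepsilon,1)$. Pass to a log-concave prior. By \eqref{eq:sel}, $\phi\le\psi<\kappa$. So \DC\ is the only pure equilibrium, and $\pi=\kappa$ has a root on each side of $q^*$.

\medskip\noindent\emph{Part (ii).}
Let $K=\kappa/(1-\kappa)$ and $\Delta(r)=H-KL$, which has the sign of $\pi-\kappa$. Put $t_H=(1-p_1)\zeta$ and $t_L=p_1\eta$. From \eqref{eq:Lexp} and \eqref{eq:Hexp},
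\[
\Delta'(r)=\gamma^2\Big[\int_c^z\tau e^{\gamma r\tau}-K\int_{y_0}^c\tau e^{\gamma r\tau}\Big].
\]
At $r=0$ we have $z=s/2$ and $dz/dr=-(a+t_H)/2$. Hence
\begin{align*}
\Delta(0)&=-\gamma(K\eta-\zeta)+K-(K+1)e^{-\gamma\eta}+\tfrac12+\tfrac12e^{-2\gamma(\zeta+\eta)},\\
\Delta'(0)&=\gamma^2\big[\zeta(a+t_H/2)-K\eta(a+t_L/2)\big],\\
\Delta''(0)&=\gamma^3\Big[\int_c^{s/2}\tau^2-K\int_{y_0}^c\tau^2\Big]-\tfrac12\gamma^2(a+t_H)^2 .
\end{align*}
Let $\eta>0$ be the unique value that makes $\Delta'(0)=0$. We check below that $\eta<c$. Since $K>p_1/(1-p_1)$, we have $t_L<t_H$, and
\[
D:=K\eta-\zeta=\zeta\,\frac{t_H-t_L}{2a+t_L}=K\eta\,\frac{t_H-t_L}{2a+t_H}>0 .
\]
The two terms in the bracket of $\Delta''(0)$ equal $\zeta(a+t_H/2)$ times the values of
\[
a+\frac t2+\frac{t^2}{12a+6t}
\]
at $t=t_H$ and $t=t_L$. The last fraction is increasing in $t$, so the bracket is at least $\zeta(a+t_H/2)(t_H-t_L)/2>Da(2a+t_H)/2$. Consequently, $\Delta''(0)>0$ for all $\gamma\ge\gamma_0:=D_0/D$, where $D_0$ is any number with
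\begin{equation}\label{eq:D0}
D_0\ge\frac{(a+t_H)^2}{a(2a+t_H)} .
\end{equation}
Put $u=D_0(2a+t_H)/t_H$, so that $\gamma_0\eta\ge u/K$. Then $\Delta(0)>0$ at $\gamma=\gamma_0$, provided that
\begin{equation}\label{eq:star}
K-(K+1)e^{-u/K}+\tfrac12>D_0 .
\end{equation}

Suppose $p_1+p_2\ge1$. Then $\eta<t_H/p_1\le c$ and $K>1$. Also $a\ge t_H$, because this is equivalent to $2\sigma\ge(1-p_1)(1-2p_2)$, and $\sigma\ge\max\{0,1-2p_2\}$. So $D_0=4/3$ satisfies \eqref{eq:D0}, and $u\ge4$. Using $e^{4/K}\ge1+4/K+8/K^2$,
\[
K-(K+1)e^{-u/K}\ge\frac{3K^2+8K}{K^2+4K+8}>\frac56\qquad\text{for }K\ge1,
\]
which gives \eqref{eq:star}.

Suppose $p_1+p_2<1$. Take equality in \eqref{eq:D0} and let $K\to\infty$. Then $\eta\to0$, and the left side of \eqref{eq:star} tends to $u-\frac12=D_0+2aD_0/t_H-\frac12$. This exceeds $D_0$ because $aD_0/t_H\ge1$. So $\eta<c$ and \eqref{eq:star} hold for $\kappa$ close to one.

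In either case we finish by a perturbation. Since $D>0$, we can pick $\gamma_1>\gamma_0$ at which $\Delta(0)<0$. By compactness, there is a small $r_2>0$ on the second segment with $\Delta(r_2)>\Delta(0)$ for all $\gamma\in[\gamma_0,\gamma_1]$. Raise $\eta$ slightly, preserving these strict inequalities and the sign of $\Delta(0)$ at $\gamma_0$. Now $\Delta'(0)<0$ for every $\gamma$. At the smallest $\gamma\in(\gamma_0,\gamma_1)$ with $\Delta(0)=0$, we have $\Delta(r_1)<0<\Delta(r_2)$ for some $r_1\in(0,r_2)$. Lowering $\gamma$ slightly keeps these two signs and makes $\Delta(0)>0$.

Pass to a log-concave prior. We have points $q_2<q_1<1$ with $\pi(q_2)>\kappa$, $\pi(q_1)<\kappa$, and $\psi>\kappa$. By \eqref{eq:sel}, $\phi<\kappa$. So $\pi=\kappa$ has a root in each of $(0,q_2)$, $(q_2,q_1)$, and $(q_1,1)$.
\end{proof}

\section{Proofs for Other Classes of Priors}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
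The density is $2$. Whenever $h_q(c)\le1$,
\begin{equation}\label{eq:unif}
H=(1-c)^2-\big(h_q(c)-c\big)(z-c),\qquad L=2\int_0^c\big(1-h_q(y)\big)_+dy .
\end{equation}
On the second segment, $h_q(y)$ is affine in $r$, so $L$ is convex in $r$. The factor $h_q(c)-c$ is positive, affine, and strictly decreasing in $r$. By \eqref{eq:second}, $z=s(1-\sigma r)/(2+(1-p_1)r)$, so $z-c$ is positive, convex, and strictly decreasing in $r$. The product of the two factors is therefore strictly convex. Thus $(1-\kappa)H-\kappa L$ is strictly concave in $r$ on the part of the second segment where $h_q(c)\le1$.

We claim that if $q_1<q_2<q_3$ and $\pi(q_1),\pi(q_3)\ge\kappa$, then $\pi(q_2)>\kappa$. We may assume that $\pi(q_2)<1$, so that $\pi<1$ on $[0,q_2]$. By Lemma~\ref{lem:key}(ii), $\pi$ is strictly increasing on $[0,\min\{q_2,\beta_0\}]$. This settles the case $q_2\le\beta_0$. Otherwise it lets us replace $q_1$ by $\max\{q_1,\beta_0\}$. If $h_{q_3}(c)>1$, replace $q_3$ by the point at which $h_q(c)=1$, where $\pi=1$. Strict concavity then proves the claim.

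It follows that there are at most two interior roots, and at most one if $\psi\ge\kappa$. Hence $|\E|\le3$. The four cases now follow from \eqref{eq:sel}, the intermediate value theorem, and Proposition~\ref{prop:any}.

For the last statement, take $p_1=.03$, $p_2=.02$, $\delta=.9742$, and $c=.006$. Assumption~\ref{ass:pay} holds, with $\kappa=.9942$ and $\beta_0=.42$. Formula \eqref{eq:unif} gives, after rounding,
\[
\begin{array}{c|cccccc}
q&h_q(0)&h_q(c)&z&H&L&\pi\\ \hline
.95&.570732&.565171&.134078&.916418&.005185&.99437\\
1&.600000&.594000&.300000&.815164&.004836&.99410
\end{array}
\]
so that $\psi<\kappa<\pi(.95)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Fix $y_0\in(0,c)$. For $q>0$ we have $c<z(q)<h_q(y_0)$, and both functions tend to $c$ as $q\to0$. Choose $x_{n+1}\in(c,1)$ and $q'_{n+1}\in(0,1]$ with $h_{q'_{n+1}}(y_0)<x_{n+1}$. For $i=n,\dots,1$, choose in turn $q_i\in(0,q'_{i+1})$, then $x_i$, and then $q_i'\in(0,q_i)$, so that
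\[
z(q_i)<x_i<h_{q_i}(y_0)<z(q'_{i+1})\qquad\text{and}\qquad h_{q'_i}(y_0)<x_i .
\]
Then $c<x_1<\dots<x_{n+1}$. Place continuous probability densities on intervals around $y_0,x_1,\dots,x_{n+1}$, narrow enough that these strict inequalities hold throughout the intervals. Let $F$ put weight $\varepsilon^{3^i}$ on the density around $x_i$, weight $\varepsilon^{3^{n+2}}$ on the uniform distribution, and the remaining weight on the density around $y_0$. Let $\varepsilon\to0$.

At $q_i$, a type with both draws near $x_i$ attacks, so $H\ge\varepsilon^{2\cdot3^i}$. An attacker with $b_2<c$ needs either a draw near some $x_j$ with $j>i$ or a uniform draw. Thus $L=O(\varepsilon^{3^{i+1}})$, and $\pi(q_i)\to1$.

At $q_i'$, a type with one draw near $x_i$ and one near $y_0$ attacks, so $L\ge\varepsilon^{3^i}$ for small $\varepsilon$. Every attacker has $b_1\ge z(q_i')$. Apart from uniform draws, an attacker with $b_2\ge c$ therefore needs one draw near some $x_j$ with $j\ge i$ and another draw above $c$. Thus $H=O(\varepsilon^{3^i+3})$, and $\pi(q_i')\to0$.

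For small $\varepsilon$, then, $\pi-\kappa$ alternates in sign along $q_1'<q_1<\dots<q_n<q'_{n+1}$. This gives at least $2n$ mixed equilibria, and $\phi<\kappa$ by \eqref{eq:sel}.

It remains to control $\psi$. If $c\ge p_2/(2-p_2)$, then $h_1(c)\ge1$ and $\psi=1$. Otherwise $h_1(c)<1$, and there are two options. Choosing $x_{n+1}\in(z(1),h_1(c))$ makes the argument for $q_i$ apply at $q=1$ with $i=n+1$, so $\psi\to1$. Choosing $y_0$ close to $c$, $x_{n+1}\in(h_1(y_0),1)$, and $q'_{n+1}=1$ gives $\psi\to0$.
\end{proof}

\end{document}
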